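\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Br}{Br}

\title{Algebras of Ehresmann semigroups\\ beyond the restriction case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein proved that the algebra of an $E$-Ehresmann semigroup is isomorphic to the algebra of its category if $E$ is principally finite and the semigroup is left or right restriction. We describe the semigroup algebra without the restriction hypothesis, as an explicit deformation of the category algebra. We show that among the varieties containing the inverse semigroups there is a largest one on which Stein's conclusion holds. It is defined by a single identity and is strictly larger than the join of the left and right restriction varieties. For this variety we also remove the finiteness hypothesis, using a topological category. Finally, we settle a question of Margolis and Stein by showing that the isomorphism can fail for a finite semigroup whose category is an EI-category. Deciding whether it holds for such a semigroup is at least as hard as graph isomorphism, although the two algebras always have the same maximal semisimple image and Cartan matrix.
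\end{abstract}

\section{Introduction}

Much of the theory of an inverse semigroup can be read from its inductive groupoid. Lawson \cite{Lawson1991} extended this correspondence to $E$-Ehresmann semigroups. Here every element $a$ has a domain $a^{+}$ and a range $a^{\ast}$ in a fixed subsemilattice $E$, but need not have an inverse. Keeping only the products $ab$ with $a^{\ast}=b^{+}$ turns such a semigroup $S$ into a category $C$. This paper is about the relation between the algebras $\K S$ and $\K C$, where $\K$ is a commutative ring with $1\neq0$.

An isomorphism $\K S\cong\K C$ was found by Solomon \cite{Solomon} for finite semilattices, by Steinberg \cite{Steinberg2006} for inverse semigroups with finitely many idempotents, and by Guo and Chen \cite{GuoChen} for finite ample semigroups. Stein's theorem \cite{Stein2017}, as corrected in \cite{Erratum}, gives it whenever the principal ideals of $E$ are finite and $S$ is left or right restriction. There are later versions in which the distinguished idempotents need not commute \cite{Wang,SteinFountain}, but for $E$-Ehresmann semigroups they require the same one-sided condition. In another direction, Steinberg \cite{Steinberg2010} removed the finiteness hypothesis for inverse semigroups by passing to a topological groupoid, and Kudryavtseva \cite{Kud} did the same for one-sided restriction semigroups with local units. Margolis and Stein \cite{MS} showed that $\K S$ and $\K C$ are not isomorphic in general. They also found a semigroup which is neither left nor right restriction and for which they are isomorphic. They asked for necessary and sufficient conditions when $S$ is finite and $C$ is an EI-category, and left open whether the isomorphism always holds in that case.

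In Section~\ref{sec:iso} we show that for every $E$-Ehresmann semigroup with $E$ principally finite, $\K S$ is isomorphic to $\K C$ with an explicitly deformed product (Theorem~\ref{thm:general}). The correction terms are absent precisely when $S$ satisfies the self-dual identity
\[
\bigl((ahb)^{+}a\bigr)^{\ast}\,\bigl(b(ahb)^{\ast}\bigr)^{+}=a^{\ast}hb^{+}\qquad(a,b\in S,\ h\in E).
\]
We call such semigroups \emph{jointly restriction}. For them $\K S\cong\K C$ (Theorem~\ref{thm:joint}), and with no finiteness assumption at all $\K S$ is the convolution algebra of a topological category (Theorem~\ref{thm:top}). Section~\ref{sec:examples} contains examples, one of which lies outside the variety generated by the left and the right restriction semigroups together.

Section~\ref{sec:EI} deals with EI-categories. We construct a ten-element semigroup whose category is EI and whose two algebras are non-isomorphic over every $\K$. We use it to prove that our identity is the best possible, even if arbitrary isomorphisms are allowed: the conclusion of Stein's theorem holds throughout a variety or pseudovariety containing the five-element Brandt semigroup if and only if all its members are jointly restriction (Theorem~\ref{thm:largest}). For an individual semigroup we do not give a criterion for the existence of an abstract isomorphism. We prove instead that any such criterion must depend on the characteristic and must decide graph isomorphism (Examples~\ref{exa:Q}, \ref{exa:A} and Theorem~\ref{thm:graphs}). Lastly, we prove in full the description of the maximal semisimple image which was stated in \cite[Proposition 5.17]{Stein2017} and had to be limited to left or right restriction semigroups in \cite{Erratum}.

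Our change of basis has two close precedents. Shahzamanian \cite{Shah} used M\"obius inversion over the same two-sided order, and the multiplication it induces, to compute determinants of finite semigroups with commuting idempotents. Knop \cite{Knop} decomposed his linearized categories of relations by M\"obius idempotents, and the proof of Theorem~\ref{thm:general} follows the same principle.

\section{Preliminaries}

\subsection{$E$-Ehresmann semigroups}

We use the equational form of the definition in \cite{Lawson1991}.

\begin{defn}
An \emph{$E$-Ehresmann semigroup} is a semigroup $S$ with a subsemilattice $E$ and two maps $^{+},{}^{\ast}:S\to E$ which fix $E$ pointwise and satisfy
\[
a^{+}a=a=aa^{\ast},\qquad(ab)^{+}=(ab^{+})^{+},\qquad(ab)^{\ast}=(a^{\ast}b)^{\ast}.
\]
It is \emph{left restriction} if $ae=(ae)^{+}a$ for all $a\in S$ and $e\in E$, and \emph{right restriction} if $ea=a(ea)^{\ast}$ for all such $a,e$.
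\end{defn}

Varieties and pseudovarieties are taken in the signature $(2,1,1)$. We say that $T$ \emph{divides} $S$ if $T$ is a $(2,1,1)$-homomorphic image of a $(2,1,1)$-subalgebra of $S$. An inverse semigroup is both left and right restriction, with $a^{+}=aa^{-1}$ and $a^{\ast}=a^{-1}a$.

The following immediate consequences of the axioms will be used without comment. For $a,b\in S$ and $e\in E$,
\[
(ea)^{+}=ea^{+},\qquad(ae)^{\ast}=a^{\ast}e,\qquad(ab)^{+}\leq a^{+},\qquad(ab)^{\ast}\leq b^{\ast}.
\]
Moreover, if $h\in E$ and $h\leq a^{\ast}b^{+}$, then $(ahb)^{+}=(ah)^{+}$ and $(ahb)^{\ast}=(hb)^{\ast}$.

Write $c\leq a$ if $c=eaf$ for some $e,f\in E$, and let $a\dn=\{c\in S\mid c\leq a\}$. Our notation differs here from that of \cite{Stein2017}, where $\leq$ stands for the one-sided order $\leq_{r}$ given by $c=ea$. The two orders agree when $S$ is left restriction. We need some basic facts about $\leq$.

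\begin{lem}\label{lem:order}
\begin{enumerate}
\item If $c\leq a$ then $c^{+}\leq a^{+}$, $c^{\ast}\leq a^{\ast}$ and $c=c^{+}ac^{\ast}$.
\item The relation $\leq$ is a partial order. It extends the order of $E$, and $E$ is a down-set.
\item Any $c,d\in a\dn$ have a greatest lower bound in $S$, namely $c\wedge d=c^{+}d^{+}ac^{\ast}d^{\ast}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $c=eaf$ then $c^{+}=e(af)^{+}\leq ea^{+}$ and dually $c^{\ast}\leq a^{\ast}f$. Hence $c=c^{+}cc^{\ast}=c^{+}ac^{\ast}$. This proves (1) and the antisymmetry of $\leq$, and the rest of (2) is clear. The element $m=c^{+}d^{+}ac^{\ast}d^{\ast}$ equals both $d^{+}cd^{\ast}$ and $c^{+}dc^{\ast}$, so it is below $c$ and $d$. If $t\leq c,d$ then $t^{+}mt^{\ast}=t^{+}at^{\ast}=t$ by (1), so $t\leq m$.
\end{proof}

We call $E$ \emph{principally finite} if $e\dn$ is finite for every $e\in E$. By Lemma~\ref{lem:order}(1), $a\dn$ is then finite for every $a\in S$.

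\subsection{Ehresmann categories}

The category $C=\mathbf{C}(S)$ has object set $E$ and one morphism $C(a):a^{+}\to a^{\ast}$ for each $a\in S$. We compose from left to right, so $C(a)C(b)=C(ab)$ when $a^{\ast}=b^{+}$. In this case we call the pair $(a,b)$ \emph{composable}. The algebra $\K C$ has the morphisms as a basis, with non-composable pairs multiplying to $0$. The algebra $\K S$ has basis $S$. If $S$ has a zero element, it is a basis element like any other.

\subsection{M\"obius functions}

Suppose that $E$ is principally finite and let $\mu$ be the M\"obius function of $(S,\leq)$. For functions $\alpha,\beta$ from $S$ to an abelian group, M\"obius inversion \cite[Chapter 3]{Stanley} says that $\beta(a)=\sum_{c\leq a}\alpha(c)$ for all $a$ if and only if $\alpha(a)=\sum_{c\leq a}\mu(c,a)\beta(c)$ for all $a$. For $e\in E$ put
\[
\eta_{e}=\sum_{h\leq e}\mu(h,e)h\in\K E.
\]

\begin{lem}[Solomon \cite{Solomon}]\label{lem:solomon}
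The $\eta_{e}$ are orthogonal idempotents and $e=\sum_{h\leq e}\eta_{h}$. For $f\in E$, the product $\eta_{e}f=f\eta_{e}$ is $\eta_{e}$ if $e\leq f$ and $0$ otherwise.
\end{lem}

\begin{proof}
Send $e$ to the characteristic function of $e\dn$. This defines a homomorphism from $\K E$ to the algebra of finitely supported functions $E\to\K$. By M\"obius inversion it is bijective and sends $\eta_{e}$ to the characteristic function of $\{e\}$.
\end{proof}

\section{Isomorphism of algebras}\label{sec:iso}

In this section $S$ is an $E$-Ehresmann semigroup and $C=\mathbf{C}(S)$.

\subsection{The general case}

\begin{defn}
For a composable pair $(a,b)$ let
\[
I(a,b)=\{h\in E\mid h\leq a^{\ast},\ (ah)^{+}=a^{+},\ (hb)^{\ast}=b^{\ast}\}.
\]
If $E$ is principally finite, define a bilinear product $\star$ on the module $\K C$ by
\[
C(a)\star C(b)=\begin{cases}
\displaystyle\sum_{h\in I(a,b)}\mu(h,a^{\ast})\,C(ahb) & \text{if }a^{\ast}=b^{+},\\
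0 & \text{otherwise.}
\end{cases}
\]
\end{defn}

We always have $a^{\ast}\in I(a,b)$, and this element contributes the usual product $C(ab)$. The other terms are morphisms with the same domain and range as $C(ab)$. There are no other terms if $a$ or $b$ lies in $E$.

\begin{thm}\label{thm:general}
Let $S$ be any $E$-Ehresmann semigroup with $E$ principally finite. Then $\star$ is associative, and
\[
\varphi(a)=\sum_{c\leq a}C(c),\qquad\psi(C(a))=\sum_{c\leq a}\mu(c,a)c
\]
define mutually inverse algebra isomorphisms between $\K S$ and $(\K C,\star)$.
\end{thm}

\begin{proof}
By M\"obius inversion, $\varphi$ and $\psi$ are mutually inverse linear maps. Put $[a]=\eta_{a^{+}}a\eta_{a^{\ast}}$. For $e,g\in E$ and $c=eag$, Lemma~\ref{lem:solomon} gives $\eta_{e}a\eta_{g}=\eta_{e}c^{+}cc^{\ast}\eta_{g}$. Since $c^{+}\leq e$ and $c^{\ast}\leq g$, the same lemma yields
\begin{equation}\label{eq:corner}
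\eta_{e}a\eta_{g}=\begin{cases}
[eag] & \text{if }(eag)^{+}=e\text{ and }(eag)^{\ast}=g,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
By Lemma~\ref{lem:order}(1), the map $c\mapsto(c^{+},c^{\ast})$ is a bijection from $a\dn$ onto the set of pairs $(e,g)$ in the first case. Therefore
\[
a=a^{+}aa^{\ast}=\sum_{e\leq a^{+},\ g\leq a^{\ast}}\eta_{e}a\eta_{g}=\sum_{c\leq a}[c],
\]
and inverting this relation gives $[a]=\psi(C(a))$.

If $a^{\ast}\neq b^{+}$ then $[a][b]=0$ by orthogonality. If $a^{\ast}=b^{+}=f$ then
\[
[a][b]=\eta_{a^{+}}a\eta_{f}b\eta_{b^{\ast}}=\sum_{h\leq f}\mu(h,f)\,\eta_{a^{+}}ahb\,\eta_{b^{\ast}}=\sum_{h\in I(a,b)}\mu(h,f)[ahb].
\]
The last equality follows from (\ref{eq:corner}), because $(ahb)^{+}=(ah)^{+}$ and $(ahb)^{\ast}=(hb)^{\ast}$. Thus $\psi$ carries $\star$ to the product of $\K S$.
\end{proof}

\begin{cor}
If $E$ is finite then $\sum_{e\in E}\eta_{e}$ is an identity element of $\K S$.
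\end{cor}

\begin{proof}
It is the image under $\psi$ of $\sum_{e\in E}C(e)$, which is an identity for $\star$.
\end{proof}

\subsection{Jointly restriction semigroups}

\begin{defn}
An $E$-Ehresmann semigroup $S$ is \emph{jointly restriction} if
\begin{equation}\label{eq:J}
\bigl((ahb)^{+}a\bigr)^{\ast}\,\bigl(b(ahb)^{\ast}\bigr)^{+}=a^{\ast}hb^{+}
\end{equation}
for all $a,b\in S$ and $h\in E$.
\end{defn}

Substituting $z^{+}$ for $h$ shows that these semigroups form a variety. The identity says that the two ends of $ahb$ jointly determine its middle.

For arbitrary $a,b\in S$, let $D(a,b)$ be the set of composable pairs $(x,y)$ with $x\leq a$ and $y\leq b$, ordered componentwise. For $c\leq ab$ put
\[
m(c)=(c^{+}a)^{\ast}(bc^{\ast})^{+},\qquad\sigma(c)=\bigl(c^{+}a\,m(c),\ m(c)\,bc^{\ast}\bigr).
\]
A factorization of this kind is also used in \cite{Shah}. The range of the first entry and the domain of the second are both $m(c)$, so $\sigma(c)\in D(a,b)$. The product of the two entries is $c^{+}abc^{\ast}=c$. If $c\leq d\leq ab$ then $(c^{+}a)^{\ast}=(c^{+}d^{+}a)^{\ast}\leq(d^{+}a)^{\ast}$, and dually, so $m(c)\leq m(d)$. Hence $\sigma$ preserves order.

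\begin{prop}\label{prop:equiv}
The following are equivalent for an $E$-Ehresmann semigroup $S$.
\begin{enumerate}
\item $S$ is jointly restriction.
\item For all $a,b\in S$, multiplication is a bijection from $D(a,b)$ onto $(ab)\dn$ (whose inverse is then $\sigma$).
\item $I(a,b)=\{a^{\ast}\}$ for every composable pair $(a,b)$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. Let $(x,y)\in D(a,b)$, and put $h=x^{\ast}=y^{+}$ and $c=xy$. It suffices to show that $c\leq ab$ and $\sigma(c)=(x,y)$. We have $c^{+}=x^{+}$ and $c^{\ast}=y^{\ast}$. So Lemma~\ref{lem:order}(1) gives $x=a_{1}h$ and $y=hb_{1}$, where $a_{1}=c^{+}a$ and $b_{1}=bc^{\ast}$. As $a_{1}hb_{1}=c$, identity (\ref{eq:J}) for $a_{1},h,b_{1}$ gives
\[
a_{1}^{\ast}b_{1}^{+}=a_{1}^{\ast}hb_{1}^{+}=x^{\ast}y^{+}=h.
\]
Hence $c=a_{1}b_{1}=c^{+}abc^{\ast}\leq ab$ and $m(c)=h$, as required.

$(2)\Rightarrow(3)$. Let $h\in I(a,b)$. Then $(ah,hb)\in D(a,b)$, so $ahb\leq ab$. These two elements have the same domain and range, so they are equal. Injectivity now gives $ah=a$, whence $h=(ah)^{\ast}=a^{\ast}$.

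$(3)\Rightarrow(1)$. Replacing $h$ by $a^{\ast}hb^{+}$ changes neither side of (\ref{eq:J}), so assume $h\leq a^{\ast}b^{+}$. Put $c=ahb$, $a_{1}=c^{+}a$, $b_{1}=bc^{\ast}$ and $m=a_{1}^{\ast}b_{1}^{+}$. We must prove that $m=h$. Since $c^{+}=(ah)^{+}$ we have $a_{1}h=ah$, so $a_{1}^{\ast}h=h$. Dually $hb_{1}^{+}=h$, and thus $h\leq m$. The elements $x=a_{1}m$ and $y=mb_{1}$ satisfy $x^{\ast}=y^{+}=m$. From $xh=ah$ we get
\[
c^{+}=(xh)^{+}\leq x^{+}\leq c^{+}.
\]
So $(xh)^{+}=x^{+}$, and dually $(hy)^{\ast}=y^{\ast}$. Therefore $h\in I(x,y)=\{m\}$.
\end{proof}

\begin{cor}\label{cor:compatible}
Every left or right restriction $E$-Ehresmann semigroup is jointly restriction. In a jointly restriction semigroup, $x\leq a$ and $y\leq b$ imply $xy\leq ab$.
\end{cor}

\begin{proof}
If $S$ is left restriction and $h\in I(a,b)$, then $ah=(ah)^{+}a=a$, so $h=a^{\ast}$. The right restriction case is dual. For the second statement, note that $(xy^{+},x^{\ast}y)$ lies in $D(a,b)$ and has product $xy$.
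\end{proof}

The second statement says that jointly restriction semigroups are de Barros semigroups, in the terminology of \cite{Stokes}.

\begin{thm}\label{thm:joint}
Let $E$ be principally finite. If $S$ is jointly restriction, then $\varphi:\K S\to\K C$ is an isomorphism for the usual product of $\K C$. Conversely, if $\varphi$ is a homomorphism for this product over some ring of characteristic $0$, then $S$ is jointly restriction.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:general} and Proposition~\ref{prop:equiv}(3). For the second, the coefficient of $C(c)$ in $\varphi(a)\varphi(b)$ is the number of pairs in $D(a,b)$ with product $c$. In characteristic $0$, the equality $\varphi(a)\varphi(b)=\varphi(ab)$ therefore implies Proposition~\ref{prop:equiv}(2).
\end{proof}

For a left restriction semigroup, $\varphi$ is the isomorphism of \cite{Erratum}.

\subsection{Removing the finiteness condition}

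In this subsection $S$ is jointly restriction and $E$ is arbitrary. We adapt the description of the universal groupoid of an inverse semigroup by filters \cite{Lenz,LMS}.

For $X\subseteq S$, let $X\up$ be the set of elements lying above some element of $X$. A \emph{filter} is a non-empty downward directed set $F\subseteq S$ with $F\up=F$. A subset of a poset is \emph{coinitial} if every element of the poset lies above one of its members. Let $\widehat{C}$ be the set of all filters, and define
\[
\db(F)=\{a^{+}\mid a\in F\}\up,\qquad\rb(F)=\{a^{\ast}\mid a\in F\}\up.
\]
When $\rb(F)=\db(G)$, define $F\cdot G=(FG)\up$. All three sets are filters, by Lemma~\ref{lem:order} and Corollary~\ref{cor:compatible}. We have
\begin{equation}\label{eq:absorb}
a\in F,\quad e\in E\cap\rb(F)\quad\Longrightarrow\quad ae\in F,
\end{equation}
and dually for $\db(F)$. Indeed, there is a $t\in F$ with $t\leq a$ and $t^{\ast}\leq e$, and then $t=te\leq ae$.

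\begin{lem}
With these operations $\widehat{C}$ is a category. Its objects are the filters of the form $X\up$ with $X\subseteq E$.
\end{lem}

\begin{proof}
Such filters are fixed by $\db$ and $\rb$, and all values of $\db$ and $\rb$ have this form. Let $\rb(F)=\db(G)$, $a\in F$ and $b\in G$. Then $(ab)^{+}=(ab^{+})^{+}$ lies in $\db(F)$ by (\ref{eq:absorb}), and it is below $a^{+}$. Hence $\db(F\cdot G)=\db(F)$, and dually $\rb(F\cdot G)=\rb(G)$. By Corollary~\ref{cor:compatible}, both bracketings of a composable triple $F,G,H$ give $(FGH)\up$. Finally, $F\cdot\rb(F)=\{at^{\ast}\mid a,t\in F\}\up=F$ by (\ref{eq:absorb}), and dually $\db(F)\cdot F=F$.
\end{proof}

\begin{lem}\label{lem:filters}
Let $H$ be a filter containing $ab$. There is exactly one composable pair of filters $(F,G)$ with $a\in F$, $b\in G$ and $F\cdot G=H$. For $c\leq ab$, we have $c\in H$ if and only if $\sigma(c)\in F\times G$.
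\end{lem}

\begin{proof}
The set $\Phi=\sigma(H\cap(ab)\dn)$ is a non-empty directed subset of $D(a,b)$. Let $F$ and $G$ be the upward closures of its two projections. They are filters containing $a$ and $b$ respectively, and $\Phi$ is coinitial in $F\times G$. Since the pairs in $\Phi$ are composable, $\rb(F)=\db(G)$. Moreover $F\cdot G=(H\cap(ab)\dn)\up=H$.

Now let $(F',G')$ be any pair with the required properties and put $\Phi'=(F'\times G')\cap D(a,b)$. This set is coinitial in $F'\times G'$. Indeed, given $(x,y)\in F'\times G'$, we may first decrease it so that $x\leq a$ and $y\leq b$, and then pass to $(xy^{+},x^{\ast}y)$ using (\ref{eq:absorb}) and its dual. If $(x,y)\in\Phi'$ then $xy\in H$, so $(x,y)=\sigma(xy)\in\Phi$. Conversely, any $c\in H\cap(ab)\dn$ lies above $xy$ for some $(x,y)\in\Phi'$. Then $\sigma(c)\geq\sigma(xy)=(x,y)$, so $\sigma(c)\in\Phi'$. Thus $\Phi'=\Phi$, which proves both the uniqueness and the last statement.
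\end{proof}

Let $\Omega_{a}=\{F\in\widehat{C}\mid a\in F\}$ and let $\chi_{a}:\widehat{C}\to\K$ be its characteristic function. For $c,d\leq a$ we have $\Omega_{c}\cap\Omega_{d}=\Omega_{c\wedge d}$. Consider the sets
\[
\Omega_{a}\setminus(\Omega_{c_{1}}\cup\dots\cup\Omega_{c_{n}})\qquad(n\geq0,\ c_{i}\leq a).
\]
If $F$ lies in such a set and $t\in F\cap a\dn$, then $\Omega_{t}\setminus\bigcup_{i}\Omega_{t\wedge c_{i}}$ is a smaller set of the same form containing $F$. It follows that these sets are a basis of a topology on $\widehat{C}$. It also follows that $F\mapsto F\cap a\dn$ is a homeomorphism from $\Omega_{a}$ onto the set of filters of the semilattice $a\dn$, viewed as a subspace of $\{0,1\}^{a\dn}$. This subspace is closed, so $\Omega_{a}$ is compact and Hausdorff, and its clopen subsets are the Boolean combinations of the sets $\Omega_{c}$ with $c\leq a$.

The structure maps are continuous. Indeed, $\db$ maps $\Omega_{a}$ into $\Omega_{a^{+}}$, and for $e\leq a^{+}$ the preimage of $\Omega_{e}$ in $\Omega_{a}$ is the clopen set $\Omega_{ea}$. The case of $\rb$ is dual. Composition is handled in the same way, using the last statement of Lemma~\ref{lem:filters}.

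\begin{defn}
Let $\K\widehat{C}$ be the module of functions $\widehat{C}\to\K$ spanned by the characteristic functions of compact open Hausdorff sets. The \emph{convolution} of $\alpha,\beta\in\K\widehat{C}$ is
\[
(\alpha\beta)(H)=\sum_{F\cdot G=H}\alpha(F)\beta(G).
\]
\end{defn}

\begin{thm}\label{thm:top}
Let $S$ be any jointly restriction semigroup. Each convolution sum has finitely many non-zero terms, $\K\widehat{C}$ is an algebra under convolution, and $a\mapsto\chi_{a}$ defines an isomorphism $\K S\cong\K\widehat{C}$.
\end{thm}

\begin{proof}
We first show that the $\chi_{a}$ form a basis of $\K\widehat{C}$. Given a non-trivial finite combination $\sum k_{c}\chi_{c}$, choose $a$ maximal with $k_{a}\neq0$. The value of the combination at $\{a\}\up$ is $k_{a}$, so the $\chi_{a}$ are independent.

A compact open Hausdorff set $W$ is a finite union of basic sets $W_{1},\dots,W_{n}$. These are compact, hence closed in $W$. So $W$ is the disjoint union of the sets $W_{i}\setminus\bigcup_{j<i}W_{j}$, each of which is a clopen subset of some $\Omega_{a}$. The span of $\{\chi_{c}\mid c\leq a\}$ contains $\chi_{a}$ and is closed under pointwise products, so it contains the characteristic function of every clopen subset of $\Omega_{a}$. Hence the $\chi_{a}$ span $\K\widehat{C}$.

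If $a\in F$ and $b\in G$ then $ab\in F\cdot G$. So by Lemma~\ref{lem:filters}, the sum defining $(\chi_{a}\chi_{b})(H)$ has one non-zero term if $ab\in H$ and none otherwise. Thus the convolution of $\chi_{a}$ and $\chi_{b}$ is $\chi_{ab}$, and the theorem follows by bilinearity.
\end{proof}

\begin{rem}
If $E$ is principally finite then every filter is principal and $\widehat{C}$ is the discrete category $C$, so we recover the isomorphism $\varphi$. For inverse semigroups Theorem~\ref{thm:top} is \cite[Theorem 6.3]{Steinberg2010}. For one-sided restriction semigroups the corresponding result, in the language of germs, is \cite[Theorem 9.5]{Kud}. That theorem needs only one of the two unary operations, so it also covers semigroups which are not $E$-Ehresmann.
\end{rem}

\section{Examples}\label{sec:examples}

\begin{example}
Let $B_{n}$ be the monoid of binary relations on $\{1,\dots,n\}$, with $E$ the set of partial identities $1_{H}$. A morphism $X\to Y$ of $C$ is a relation with domain $X$ and image $Y$. This example was withdrawn in \cite{Erratum}, and Theorem~\ref{thm:general} gives its correct form. The algebra $\K B_{n}$ is isomorphic to $\K C$ with the product of $a:X\to Y$ and $b:Y\to Z$ redefined as
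\[
\sum_{H}(-1)^{|Y\setminus H|}\,C(a1_{H}b).
\]
Here $H$ runs over the subsets of $Y$ for which $a1_{H}b$ still has domain $X$ and image $Z$.
\end{example}

\begin{example}
The monoid $\PT_{n}$ of partial functions is left restriction, so Theorem~\ref{thm:joint} applies to every divisor of $\PT_{n}\times\PT_{m}^{\mathrm{op}}$. It also applies to the six-element semigroup of \cite[Example 5.12]{Stein2017}, which is neither left nor right restriction. There the only composable pair of non-identity morphisms passes through the least element of $E$, so Proposition~\ref{prop:equiv}(3) holds. This explains the isomorphism found for that semigroup by direct computation in \cite{MS}.
\end{example}

\begin{example}
Let $X$ and $Y$ be disjoint finite sets, each with at least two elements. Let $S$ consist of the following relations on $X\cup Y$: the partial functions on $X$, all subsets of $X\times Y$, and the converses of partial functions on $Y$. This is a $(2,1,1)$-subalgebra of the monoid of all relations. If $(a,b)$ is composable, then either $a$ is a partial function or $b$ is the converse of one. In both cases $I(a,b)=\{a^{\ast}\}$, so $S$ is jointly restriction.

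However, $S$ is not in the variety generated by all left restriction and all right restriction $E$-Ehresmann semigroups. To see this, consider the identity
\[
\Bigl(a\bigl((ah)^{+}a\bigr)^{\ast}\Bigr)^{+}=(ah)^{+}\qquad(a\in S,\ h\in E).
\]
The element inside the outer brackets is $ah$ in a left restriction semigroup and $(ah)^{+}a$ in a right restriction semigroup, so the identity holds in both. In $S$ take $a=\{(x_{1},y_{1}),(x_{1},y_{2}),(x_{2},y_{2})\}$ and $h=1_{\{y_{1}\}}$. The left side is $1_{\{x_{1},x_{2}\}}$ and the right side is $1_{\{x_{1}\}}$.
\end{example}

\section{Ehresmann EI-categories}\label{sec:EI}

An \emph{EI-category} is a category all of whose endomorphisms are invertible.

\subsection{The problem of Margolis and Stein}

All our counterexamples come from one construction. Let $U$ and $V$ be non-empty finite sets. For each $(u,v)\in U\times V$ choose a non-empty finite poset $P_{uv}$ which becomes a meet semilattice when a new least element $0$ is adjoined. Choose also a finite set $W_{uv}$ and a map $\gamma:P_{uv}\to W_{uv}$. All these sets are taken to be disjoint. Put $P=\bigcup P_{uv}$ and $W=\bigcup W_{uv}$, and let
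\[
E=\{0\}\cup U\cup P\cup V,\qquad S=E\cup\{a_{p},b_{p}\mid p\in P\}\cup W.
\]
For $p,q\in P_{uv}$ and $w\in W_{uv}$ define
\begin{gather*}
uu=u,\qquad vv=v,\qquad ua_{p}=a_{p},\qquad b_{p}v=b_{p},\qquad uw=wv=w,\\
pq=p\wedge q,\qquad a_{p}q=a_{p\wedge q},\qquad pb_{q}=b_{p\wedge q},\qquad a_{p}b_{q}=\gamma(p\wedge q),
\end{gather*}
where $a_{0}=b_{0}=\gamma(0)=0$. All other products are $0$. The unary operations fix $E$, and
\[
a_{p}^{+}=w^{+}=u,\qquad a_{p}^{\ast}=b_{p}^{+}=p,\qquad b_{p}^{\ast}=w^{\ast}=v.
\]

We check that this is an $E$-Ehresmann semigroup. For $u\in U$, the product $ut$ is $t$ if $t^{+}=u$ and $0$ otherwise. If $t^{+}=u$ then $st=0$ for all $s\neq u$. A non-zero product $st$ has domain $u$ exactly when $s$ does, and equals $u$ only when $s=t=u$. These facts give associativity for all triples containing an element of $U$, and the case of $V$ is dual. Any other triple with a non-zero bracketing has first entry $p$ or $a_{p}$, second entry $q$, and third entry $r$ or $b_{r}$, with $p,q,r$ in one $P_{uv}$. Both bracketings then give the same element, indexed by $p\wedge q\wedge r$.

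Next, $st\neq0$ if and only if $s^{\ast}t^{+}\neq0$. In this case $(st)^{+}$ is $st^{+}$ if $s\in P$ and $s^{+}$ otherwise. Hence $(st)^{+}=(st^{+})^{+}$, and dually. The remaining axioms are clear.

The non-identity morphisms of $C$ are $C(a_{p}):u\to p$, $C(b_{p}):p\to v$ and $C(w):u\to v$, so $C$ is an EI-category. We identify $w$ with $C(w)$. For $p\in P_{uv}$ we have $I(a_{p},b_{p})=\{q\in P_{uv}\mid q\leq p\}$. So the two products on $\K C$ differ only in that
\[
C(a_{p})C(b_{p})=\gamma(p),\qquad C(a_{p})\star C(b_{p})=\omega(p):=\sum_{q\in P_{uv},\ q\leq p}\mu(q,p)\gamma(q).
\]

\begin{lem}\label{lem:configuration}
Suppose that there are permutations $u\mapsto u'$ of $U$ and $v\mapsto v'$ of $V$, bijections $p\mapsto p'$ from $P_{uv}$ to $P_{u'v'}$, linear isomorphisms $L_{uv}:\K W_{uv}\to\K W_{u'v'}$, and units $\lambda_{p}\in\K$, such that
\[
L_{uv}(\omega(p))=\lambda_{p}\gamma(p')\qquad\text{for all }u,v\text{ and }p\in P_{uv}.
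\]
Then $\K S\cong\K C$. If $\K$ is a field, the converse holds.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:general} we may replace $\K S$ by $(\K C,\star)$. Given such data, put $0'=0$. An isomorphism onto $\K C$ is defined by the maps $L_{uv}$ together with
\[
C(e)\mapsto C(e'),\qquad C(a_{p})\mapsto\lambda_{p}C(a_{p'}),\qquad C(b_{p})\mapsto C(b_{p'}).
\]

Conversely, let $\K$ be a field and let $\theta:(\K C,\star)\to\K C$ be an isomorphism. In both algebras the $C(e)$, $e\in E$, form a complete set of primitive orthogonal idempotents. In a finite dimensional algebra any two such sets are conjugate by a unit, up to order \cite[Theorem 3.4.1]{DK}. So we may assume that $\theta(C(e))=C(e')$ for a permutation $e\mapsto e'$ of $E$. Then $\theta$ maps the span of the morphisms $e\to f$ onto the span of the morphisms $e'\to f'$.

The sets $U$, $V$, $P$ and $\{0\}$ are distinguished by whether their objects have morphisms to other objects and from other objects. Hence each is preserved, and $P_{uv}$ is mapped onto $P_{u'v'}$. Moreover, $\theta(C(a_{p}))$ and $\theta(C(b_{p}))$ are non-zero multiples of $C(a_{p'})$ and $C(b_{p'})$. So we can take $L_{uv}$ to be the restriction of $\theta$ to $\K W_{uv}$.
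\end{proof}

An isomorphism $\K S\cong\K C$ induces one over every residue field of $\K$. So if the two algebras are non-isomorphic over all fields, they are non-isomorphic over all $\K$. In the next two examples $U=\{u\}$ and $V=\{v\}$.

\begin{example}\label{exa:Q}
For $n\geq0$ let $Q_{n}$ be the semigroup with $W=\{c\}$ and $P=\{h_{0},\dots,h_{n},f\}$, where the only relations are $h_{i}<f$. Then $\omega(h_{i})=c$ and $\omega(f)=-nc$. By Lemma~\ref{lem:configuration}, the two algebras are isomorphic over a field $\K$ if and only if $n\neq0$ in $\K$.
\end{example}

Taking $n=0$ answers the question left open in \cite{MS}.

\begin{cor}\label{cor:Q}
The semigroup $Q=Q_{0}$ has ten elements, its category is an EI-category, and $\K Q\not\cong\K\mathbf{C}(Q)$ for every $\K$.
\end{cor}

\begin{example}\label{exa:A}
For $n\geq1$ let $A_{n}$ be the semigroup with $P=\{h_{1},\dots,h_{n},f,g\}$, where the only relations are $h_{i}<f$, and with $W=\{c,d\}$, $\gamma(h_{i})=d$ and $\gamma(f)=\gamma(g)=c$. Then $\omega(h_{i})=d$, $\omega(g)=c$ and $\omega(f)=c-nd$. Let $\K$ be a field. If $n=0$ in $\K$ then $\omega=\gamma$. Otherwise the values of $\omega$ determine three lines, while those of $\gamma$ determine two. So this time the algebras are isomorphic if and only if $n=0$ in $\K$.

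In particular they are never isomorphic for $A_{1}$. This semigroup is \emph{adequate}: all its idempotents lie in $E$, right multiplication by any $t$ is injective on $St^{+}$, and dually. The only non-trivial case is $t=b_{p}$, where injectivity holds because $\gamma$ is injective on each principal down-set of $P$. So the theorem of Guo and Chen \cite{GuoChen} does not extend from finite ample semigroups to finite adequate semigroups.
\end{example}

We now show that the problem of Margolis and Stein contains the isomorphism problem for bipartite graphs with named parts. By passing to vertex--edge incidence graphs, it contains the isomorphism problem for all finite graphs.

\begin{thm}\label{thm:graphs}
Let $U,V$ be non-empty finite sets and let $\Gamma,\Delta\subseteq U\times V$. One can construct in polynomial time an $E$-Ehresmann semigroup $S$ of order $1+|U|+|V|+14|U||V|$, whose category $C$ is an EI-category, with the following property. For every $\K$, we have $\K S\cong\K C$ if and only if some permutations of $U$ and $V$ carry $\Delta$ onto $\Gamma$.
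\end{thm}

\begin{proof}
For each $(u,v)$ take new copies $P_{uv}=\{p_{1},p_{2},p_{3},p_{4}\}$ and $W_{uv}=\{c,d\}$. The following table defines the order and the values of $\gamma$, and lists the resulting values of $\omega$.
\[
\begin{array}{l|l|l|l}
(u,v)\text{ lies in} & \text{order} & \gamma & \omega\\ \hline
\text{neither set} & \text{antichain} & c,\,c,\,d,\,d & c,\,c,\,d,\,d\\
\text{both sets} & \text{antichain} & c,\,c,\,c,\,d & c,\,c,\,c,\,d\\
\Gamma\text{ only} & p_{2}<p_{3}<p_{4} & c,\,c,\,d,\,c & c,\,c,\,d-c,\,c-d\\
\Delta\text{ only} & p_{1}<p_{2}<p_{3}<p_{4} & c,\,d,\,c,\,d & c,\,d-c,\,c-d,\,d-c
\end{array}
\]
Up to signs, each list consists of the two vectors of a basis of $\K W_{uv}$, with multiplicities $(2,2)$ or $(3,1)$. The multiplicities for $\gamma$ are $(3,1)$ exactly when $(u,v)\in\Gamma$. Those for $\omega$ are $(3,1)$ exactly when $(u,v)\in\Delta$.

If some permutations carry $\Delta$ onto $\Gamma$, matching these bases gives the data of Lemma~\ref{lem:configuration} with $\lambda_{p}=\pm1$. For the converse we may assume that $\K$ is a field. The maps $L_{uv}$ supplied by the lemma preserve proportionality, and hence the multiplicities. So $(u,v)\in\Delta$ if and only if $(u',v')\in\Gamma$.
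\end{proof}

\subsection{The largest variety}

The property $\K S\cong\K C$ does not pass to $(2,1,1)$-subalgebras, since $Q_{1}$ has it and contains $Q$. For varieties, however, there is an exact answer, because $Q$ turns out to be the only obstruction. Let $\Br_{n}$ be the Brandt semigroup consisting of $0$ and the $n\times n$ matrix units $\varepsilon_{ij}$. It is an inverse semigroup.

\begin{prop}\label{prop:divides}
An $E$-Ehresmann semigroup $S$ is jointly restriction if and only if $Q$ does not divide $S\times\Br_{3}$.
\end{prop}

\begin{proof}
If $S$ is jointly restriction then so is every divisor of $S\times\Br_{3}$. But $Q$ is not, since $h_{0}\in I(a_{f},b_{f})$.

Suppose that $S$ is not jointly restriction. By Proposition~\ref{prop:equiv} there are $a,b\in S$ with $a^{\ast}=b^{+}=f$, and an $h\in I(a,b)$ with $h<f$. We identify the chain $\{h,f\}$ with the poset $P$ defining $Q$. Let $T$ be the union of $S\times\{0\}$ and the pairs listed below, where $k\in\{h,f\}$. Map $T$ onto $Q$ by sending $S\times\{0\}$ to $0$ and
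\begin{align*}
(a^{+},\varepsilon_{11}) & \mapsto u, & (k,\varepsilon_{22}) & \mapsto k, & (b^{\ast},\varepsilon_{33}) & \mapsto v,\\
(ak,\varepsilon_{12}) & \mapsto a_{k}, & (kb,\varepsilon_{23}) & \mapsto b_{k}, & (akb,\varepsilon_{13}) & \mapsto c.
\end{align*}
Since $k\in I(a,b)$, we have
\[
(ak)^{+}=(akb)^{+}=a^{+},\qquad(ak)^{\ast}=(kb)^{+}=k,\qquad(kb)^{\ast}=(akb)^{\ast}=b^{\ast}.
\]
These equalities show that the map is well defined, that $T$ is closed under the unary operations, and that the map preserves them. A product of two listed pairs lies in the ideal $S\times\{0\}$ unless the matrix units match. When they do match, it is the listed pair prescribed by the multiplication rules of $Q$. So $T$ is a $(2,1,1)$-subalgebra of $S\times\Br_{3}$ with homomorphic image $Q$.
\end{proof}

\begin{thm}\label{thm:largest}
Fix $\K$. Let $\mathbf{V}$ be a variety of $E$-Ehresmann semigroups, or a pseudovariety of finite ones, which contains $\Br_{2}$. The following are equivalent.
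\begin{enumerate}
\item Every member of $\mathbf{V}$ is jointly restriction.
\item $\K S\cong\K\mathbf{C}(S)$ for every $S\in\mathbf{V}$ with $E$ principally finite.
\item $\K S\cong\K\mathbf{C}(S)$ for every finite $S\in\mathbf{V}$ whose category is an EI-category.
\item $Q\notin\mathbf{V}$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:joint} gives $(1)\Rightarrow(2)$, the implication $(2)\Rightarrow(3)$ is trivial, and Corollary~\ref{cor:Q} gives $(3)\Rightarrow(4)$. The Rees quotient of $\Br_{2}\times\Br_{2}$ by the pairs with a zero coordinate is $\Br_{4}$, which contains $\Br_{3}$. So $\Br_{3}\in\mathbf{V}$, and $(4)\Rightarrow(1)$ follows from Proposition~\ref{prop:divides}.
\end{proof}

\subsection{The maximal semisimple image}

Although the isomorphism can fail for EI-categories, some of its main consequences survive. As in \cite{Stein2017}, let $\Reg_{E}(S)$ be the set of all $a\in S$ such that $C(a)$ is invertible.

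\begin{lem}\label{lem:invertible}
Let $S$ be an $E$-Ehresmann semigroup.
\begin{enumerate}
\item If $(a,b)$ is composable and $a$ or $b$ lies in $\Reg_{E}(S)$, then $I(a,b)=\{a^{\ast}\}$.
\item $\Reg_{E}(S)$ is a down-set for $\leq$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C(a)$ have inverse $C(\bar{a})$. If $h\in I(a,b)$ then
\[
h=(\bar{a}ah)^{+}=(\bar{a}(ah)^{+})^{+}=(\bar{a}a^{+})^{+}=\bar{a}^{+}=a^{\ast}.
\]
Together with its dual, this proves (1).

Part (2) is contained in \cite[Section 5.2]{Stein2017}, but we give a direct proof. By duality it suffices to show that $C(ea)$ is invertible for $e\leq a^{+}$. Put $k=(ea)^{\ast}$. Then $(k\bar{a})^{+}=k$ and $(k\bar{a})^{\ast}=(ea\bar{a})^{\ast}=e$. Hence $(ea)(k\bar{a})=ea\bar{a}=e$ and $(k\bar{a})(ea)=k\bar{a}a=k$, so $C(k\bar{a})$ is an inverse of $C(ea)$.
\end{proof}

\begin{thm}
Let $\K$ be a field and let $S$ be any finite $E$-Ehresmann semigroup whose category $C$ is an EI-category.
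\begin{enumerate}
\item $\K S$ is the direct sum of the subalgebra $\K\Reg_{E}(S)$ and a nilpotent ideal.
\item $\K S$ and $\K C$ have isomorphic maximal semisimple images and the same Cartan matrix.
\item If the characteristic of $\K$ does not divide the order of any automorphism group of $C$, then $\K S/\Rad(\K S)\cong\K\Reg_{E}(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\K C=B\oplus N$, where $B$ is spanned by the invertible morphisms and $N$ by the others. In an EI-category, a morphism $e\to f$ is invertible if and only if there is a morphism $f\to e$. Both products send a pair of morphisms $e\to f\to g$ into the span of the morphisms $e\to g$. Since $E$ is finite, it follows that $N$ is a nilpotent ideal for both products.

By Lemma~\ref{lem:invertible}(1), the two products agree whenever one factor lies in $B$. So $B$ is a common unital subalgebra, and the two algebras are equal as $B$-bimodules. By Lemma~\ref{lem:invertible}(2) and a comparison of dimensions, $\varphi(\K\Reg_{E}(S))=B$. Now (1) follows from Theorem~\ref{thm:general}.

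For both products the radical is $\Rad(B)\oplus N$. So both semisimple images are $B/\Rad(B)$, and the simple modules are those of $B$. A complete set of primitive orthogonal idempotents $\epsilon_{i}$ of $B$ remains one in each of the two algebras, as $N$ is nilpotent. The Cartan numbers of either algebra $A$ are determined by the dimensions of the spaces $\epsilon_{i}A\epsilon_{j}$ and of the endomorphism rings of the simple modules. These depend only on $B$ and on the $B$-bimodule $A$, which proves (2).

Finally, $B$ is the algebra of a finite groupoid, so it is a product of matrix algebras over the algebras of the automorphism groups. Under the hypothesis of (3) it is semisimple by Maschke's theorem.
\end{proof}

\end{document}
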